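# Connected components of real frame spaces and of real momentum fibres

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the connected components of the space of real frames with any prescribed frame operator and norms. We also count the components of every fibre of the real Schur–Horn map, of Kostant's projection for every real semisimple Lie algebra, and of the real momentum map of every acyclic quiver. As an application we decide when real tight fusion frames form a connected space.

## 1. Introduction

A proper momentum map on a connected manifold has connected fibres [At, Ki]. The convexity of its image has real analogues, for the fixed set of an anti-symplectic involution [Du, OS, Sc]. Real fibres, however, can be disconnected.

A much studied instance is the *frame homotopy problem*. Let $n\ge d$, $\lambda_1\ge\dots\ge\lambda_d>0$ and $r\in\mathbb R_{\ge0}^n$, and put
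$$\mathcal F(\lambda,r)=\{F=(f_1|\cdots|f_n)\in\mathbb R^{d\times n}:\ FF^T=\operatorname{diag}(\lambda),\ |f_i|^2=r_i\}.$$
Set $\lambda_k=0$ for $k>d$ and $r(I)=\sum_{i\in I}r_i$. By the Schur–Horn theorem, $\mathcal F(\lambda,r)\neq\emptyset$ exactly when
$$r(I)\le\lambda_1+\dots+\lambda_{|I|}\ \text{ for all } I\subset[n],\ \text{ with equality for } I=[n].\tag{1}$$
When is this space connected?

### Previous results

- Cahill, Mixon and Strawn [CMS] proved Larson's conjecture: it is connected if $\lambda$ and $r$ are constant and $2\le d\le n-2$.
- Needham and Shonkwiler proved that the complex and quaternionic analogues are always connected [NS1, NS2]. They posed the problem for fusion frames and operator-valued frames [NS3, Questions 1.1 and 1.8], and solved it over $\mathbb C$.
- Over $\mathbb R$, the case $d=2$, $\lambda=(1,1)$ is closely related to the planar polygon spaces of [KM]. For general $d$, sufficient conditions appear in [M2, CNS, M3]. Most recently (September 2026), Mare [M3] proved connectedness when $\lambda=(1,\dots,1)$ and any $n-d$ of the $r_i$ sum to at least $1$. He also treated equal norms for one special family of spectra.
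- The fibres of Kostant's projection are connected if all root multiplicities are at least two [M1].
- Real versions of Kirwan surjectivity [GH, BH] give, under suitable hypotheses, connectedness *modulo the real symmetry group*. Theorem C(1) below is a statement of this kind. Our main contribution is the exact determination of the components.

### New results

Call $I\subset[n]$ *long* if $1\le k=|I|\le d$ and
$$r(I)>\lambda_1+\dots+\lambda_{k-1}+\lambda_{k+1}.$$
Let $p_I(F)$ be the minor of $F$ in rows $1,\dots,k$ and columns $I$.

**Theorem A.** *Assume (1), and let $m$ be the number of long sets. The minors $p_I$ with $I$ long do not vanish on $\mathcal F(\lambda,r)$, and their signs give a bijection*
$$\pi_0\,\mathcal F(\lambda,r)\longrightarrow\{\pm1\}^m.$$
*In particular, if $r_1\ge\dots\ge r_n$, the space is connected if and only if*
$$r_1+\dots+r_k\le\lambda_1+\dots+\lambda_{k-1}+\lambda_{k+1}\qquad(1\le k\le d).$$

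For $\lambda=(1,\dots,1)$ this shows that Mare's condition is also necessary.

Next let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be a Cartan decomposition of a real semisimple Lie algebra. Let $\mathfrak a\subset\mathfrak p$ be maximal abelian, with Weyl group $W$, and let $(H_\alpha)$ be the basis of $\mathfrak a$ dual to the simple restricted roots. Let $X$ be the orbit of a dominant $\lambda\in\mathfrak a$ under $\exp(\operatorname{ad}\mathfrak k)$. By Kostant [Ko], the orthogonal projection $\pi:X\to\mathfrak a$ has image $\operatorname{conv}(W\lambda)$. Let $\Delta_1$ be the set of simple roots with $\alpha(\lambda)>0$ and $\dim\mathfrak g_\alpha+\dim\mathfrak g_{2\alpha}=1$.

**Theorem B.** *For $y\in\operatorname{conv}(W\lambda)$, the number of components of $\pi^{-1}(y)$ is*
$$\prod_{\alpha\in\Delta_1}2^{\max(n_\alpha-1,\,0)},\qquad n_\alpha=\#\{H\in WH_\alpha:\langle y,H\rangle>\langle s_\alpha\lambda,H_\alpha\rangle\}.$$

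For example, take $\mathfrak g=\mathfrak{sl}_n(\mathbb R)$ and order $\lambda$ and $y$ decreasingly. The set of real symmetric matrices with spectrum $\lambda$ and diagonal $y$, if nonempty, is connected if and only if
$$y_1+\dots+y_{k-1}+y_{k+1}\le\lambda_1+\dots+\lambda_{k-1}+\lambda_{k+1}\qquad(1\le k<n).$$

Theorem A comes from a theorem on quivers. Let $Q$ be a quiver without oriented cycles, with vertex set $Q_0$ and dimension vector $\alpha$. Put
$$V=\bigoplus_a\operatorname{Hom}(\mathbb R^{\alpha_{t(a)}},\mathbb R^{\alpha_{h(a)}}),\qquad K=\prod_iO(\alpha_i),\qquad \mu_i(v)=\sum_{t(a)=i}v_a^Tv_a-\sum_{h(a)=i}v_av_a^T.$$
For $\theta\in\mathbb R^{Q_0}$ let $Y_\theta=\{v:\mu_i(v)=\theta_iI\text{ for all }i\}$.

**Theorem C.**

1. *Every fibre $\mu^{-1}(\xi)$ is connected modulo the stabiliser $K_\xi$.*
2. *If $Y_\theta\ne\emptyset$, it has exactly $2^m$ components, where $m$ is the number of Harder–Narasimhan strata of codimension one. The signs of the equations of these strata give a bijection $\pi_0Y_\theta\to\{\pm1\}^m$.*

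The number $m$ is given by a finite recursion, and Lemma 4.2 reduces every fibre to one of the form $Y_\theta$.

Finally, let $\mathcal T(d;k_1,\dots,k_N)$ be the space of real *tight fusion frames*: tuples of subspaces of $\mathbb R^d$, of dimensions $k_i\geq1$, whose orthogonal projections sum to a scalar.

**Theorem D.** *Suppose $\mathcal T\neq\emptyset$.*

1. *$\mathcal T$ has at most two components. It is connected if $d/\gcd(d,k_1,\dots,k_N)$ is odd.*
2. *$\mathcal T$ is connected if all $k_i\le d/2$ and $\sum k_i\ge2d$.*
3. *Suppose all $k_i=k$. Put $g=\gcd(d,k)$ and $q=d^2-Nk(d-k)$. Then $\mathcal T$ is disconnected if and only if $q>0$ and the integer $dg/q$ is even.*

For the remaining ranks, and for all real operator-valued frames, Section 4 gives the number of components by a finite algorithm rather than a closed formula.

### Method

Schaffhauser [Sc], following [HNP], proves real convexity by passing to a symplectic cross-section and applying the local–global principle to the torus action there. This cannot give connected real fibres, because they are already disconnected locally. We observe that for quivers the local obstruction disappears after dividing by the 2-torsion of the torus. The components then form an affine space over $\mathbb F_2$, whose dimension we compute. For Theorem B a reflection argument replaces the local step.

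The spaces in Theorems A–D are semialgebraic, so their components are path components.

## 2. Connectedness modulo signs

Call a continuous map $\Psi:Z\to\mathbb R^n$ *convex* if any two points of $Z$ are joined by a path whose image traverses a segment weakly monotonically. We use the local–global principle of Condevaux–Dazord–Molino and Hilgert–Neeb–Plank in the following form.

**Local–global principle** [BK]. *Let $Z$ be connected and Hausdorff, $\mathcal C\subset\mathbb R^n$ convex, and $\Psi:Z\to\mathcal C$ continuous and proper. Suppose every point has an open neighbourhood $U$ such that $\Psi:U\to\Psi(U)$ is convex and open. Then $\Psi(Z)$ is convex and the fibres of $\Psi$ are connected.*

Let $T=U(1)^n$ and $\Gamma=\{\pm1\}^n\subset T$.

**Proposition 2.1.** *Let $M$ be a Hamiltonian $T$-manifold with momentum map $\phi$, equivariantly embedded in a complex representation whose weights have the form $t_a/t_b$. Let $\sigma$ be an anti-symplectic involution with $\sigma(tx)=t^{-1}\sigma(x)$ and $\phi\circ\sigma=\phi$. Suppose $M^\sigma/\Gamma$ is connected and $\phi$ maps it properly to a convex set. Then the induced map on $M^\sigma/\Gamma$ has convex image and connected fibres.*

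*Proof.* Let $x\in M^\sigma$. Its stabiliser $H$ is defined by equations $t_a=t_b$. So $H$ is a torus with coordinates $t_A$, indexed by the blocks of a partition of $[n]$.

The local normal form with involution ([Du], [OS, §7]) models a neighbourhood of $Tx$ on $T\times_H(\mathfrak h^0\times\mathbb C^l)$, with $\sigma[t,\eta,z]=[t^{-1},\eta,\bar z]$. Thus $x$ has a neighbourhood
$$B=\{(\eta,v)\in\mathfrak h^0\times\mathbb R^l:\ |\eta|<\varepsilon,\ \textstyle\sum v_j^2<\varepsilon\}$$
in $M^\sigma$ on which
$$\phi=\phi(x)+\eta+\sum v_j^2u_j.$$
Here $\mathfrak t^*=\mathfrak h^0\oplus\mathfrak h^*$, the group $H$ acts on $z_j$ by a character $\chi_j=t_{A_j}/t_{B_j}$, and $u_j$ is a fixed nonzero multiple of $d\chi_j$. For small $\varepsilon$, $B/\Gamma_x$ is an open neighbourhood of $[x]$ in $M^\sigma/\Gamma$.

Squaring $\mathbb R\to\mathbb R_{\geq0}$ is open, and a linear map from a polyhedral cone onto its image is open. Hence $\phi$ is open from $B/\Gamma_x$ onto its image.

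To prove convexity, take two points $(\eta,v)$ and $(\eta',v')$. Interpolating $\eta$ and the $v_j^2$ linearly joins $(\eta,v)$, over a segment, to a point $(\eta',v'')$ with $v_j''=\pm v_j'$. It remains to correct the signs within a fibre. Consider the convex set
$$P=\{s\in\mathbb R_{\ge0}^l:\ \textstyle\sum s_j<\varepsilon,\ \sum s_ju_j=\sum v_j'^2u_j\},$$
and let $J$ be the set of $j$ such that $s_j>0$ throughout $P$.

The $u_j$ with $j\in J$ are linearly independent. Otherwise take a nontrivial relation $\sum_Ja_ju_j=0$ with $\sum a_j\le0$. Some $a_j$ is negative. Moving from a point of $P$ in the direction $a$, we reach a point of $P$ at which a coordinate in $J$ vanishes, a contradiction.

The edges $\{A_j,B_j\}$, $j\in J$, therefore form a forest. So an element of $\Gamma_x$ produces any prescribed change of the signs indexed by $J$. If $j\notin J$, we move within the fibre to a point with $v_j=0$, and return with only the $j$-th sign reversed.

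Thus $\phi$ is convex on $B/\Gamma_x$, and the local–global principle applies. ∎

**Proof of Theorem C(1).** The map $\mu$ is proper. Indeed, choose numbers $e_i$ with $e_{t(a)}-e_{h(a)}\ge1$ for all arrows. Then $\sum e_i\operatorname{tr}\mu_i(v)\ge|v|^2$.

Add a new source of dimension one, with $\alpha_i+1$ arrows to each old vertex $i$. Prescribing the value $0$ at the new vertex forces the new arrows to vanish. So it suffices to treat the enlarged quiver.

*The regular set.* Let $V_{\rm reg}$ be the set on which every $\mu_i$ has simple spectrum. At an old vertex we have $\mu_i=C_iE_iC_i^T$. Here $E_i$ is a diagonal sign matrix, and $v\mapsto C_i$ is a linear surjection onto the $\alpha_i\times p_i$ matrices, with $p_i>\alpha_i$.

The matrices $C_i$ of deficient rank have codimension at least two. On their complement, $C_i\mapsto C_iE_iC_i^T$ is a submersion to the symmetric matrices. Symmetric matrices with a repeated eigenvalue also have codimension at least two. Hence $V_{\rm reg}$ is connected and dense.

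*The cross-section.* With adjoints in place of transposes, $\mu$ becomes the momentum map $\mu_{\mathbb C}$ of $\prod U(\alpha_i)$ on $V_{\mathbb C}$. Let $\mathcal C$ be the open Weyl chamber. By the cross-section theorem [GS], $M=\mu_{\mathbb C}^{-1}(\mathcal C)$ is a symplectic submanifold, and $\mu_{\mathbb C}|_M$ is the momentum map of the diagonal torus.

Let $\sigma$ be complex conjugation. The spectral theorem identifies $M^\sigma/\Gamma$ with the connected space $V_{\rm reg}/K$. Let $\Psi:V/K\to\overline{\mathcal C}$ record the ordered spectra. By Proposition 2.1, $R=\Psi(V_{\rm reg}/K)$ is convex and the fibres of $\Psi$ over $R$ are connected.

*The walls* (compare [Be]). Suppose a fibre of $\Psi$ is covered by two disjoint open sets that both meet it. By properness they cover $\Psi^{-1}(O)$ for a small open ball $O$. The set $\Psi^{-1}(O\cap R)$ is connected, because it maps properly, with connected fibres, onto a convex set. By density it meets both open sets, a contradiction. ∎

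## 3. A counting lemma

We use locally finite chains with coefficients in $\mathbb F_2$.

**Lemma 3.1.** *Let a finite elementary abelian 2-group $\Gamma$ act on a connected semialgebraic manifold*
$$X=\Omega\sqcup S_1\sqcup\dots\sqcup S_p,$$
*where the pieces are invariant semialgebraic submanifolds. Assume:*

- *$\Omega$ is open and dense, and each $\Omega_j=\Omega\cup S_1\cup\dots\cup S_j$ is open;*
- *$\Omega/\Gamma$ is connected;*
- *if $S_j$ has codimension one, then $S_j/\Gamma$ is connected and $\overline{S_j}$ is a cycle.*

*Then $\pi_0\Omega$ is an affine space over $\mathbb F_2$. The map $s\mapsto\partial\{s=1\}$ identifies its affine functions, modulo constants, with the null-homologous sums of the codimension-one cycles $\overline{S_j}$.*

*Proof.* The transitive action of $\Gamma$ makes $\pi_0\Omega$ an affine space. A function $s:\pi_0\Omega\to\mathbb F_2$ is affine exactly when $s\circ\gamma-s$ is constant for every $\gamma\in\Gamma$.

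Triangulate $X$ compatibly with the pieces, and identify chains with their supports. Since $X$ is a connected manifold, $s\mapsto\partial\{s=1\}$ identifies all functions modulo constants with the null-homologous codimension-one cycles that miss $\Omega$. Affine functions correspond to $\Gamma$-invariant cycles.

Let $z\neq0$ be any invariant codimension-one cycle that misses $\Omega$, and let $S_j$ be the first piece it meets. In the open set $\Omega_j$, the cycle $z$ lies in the closed submanifold $S_j$. Hence $S_j$ has codimension one and $z\cap\Omega_j$ is a union of its components. By invariance, $z\cap\Omega_j=S_j$. So $z+\overline{S_j}$ is an invariant cycle that misses $\Omega_j$. By induction, $z$ is a sum of the cycles $\overline{S_j}$. ∎

## 4. Quivers

Put
$$\langle\beta,\gamma\rangle=\sum_i\beta_i\gamma_i-\sum_a\beta_{t(a)}\gamma_{h(a)}.$$
The *slope* of a dimension vector $\beta\neq0$ is $\theta\cdot\beta/\sum\beta_i$. A complex representation is *semistable* if no subrepresentation has larger slope.

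A *Harder–Narasimhan type* $\tau$ is a decomposition $\alpha=\beta^1+\dots+\beta^s$, with strictly decreasing slopes, in which each $\beta^j$ admits a semistable representation. Its stratum $S_\tau^{\mathbb C}$ consists of the representations having a filtration with semistable quotients of dimensions $\beta^1,\dots,\beta^s$. This filtration is unique. We use two known facts.

**(H1)** [Re, §3; Ho, Theorem 5.5] The strata partition $V_{\mathbb C}$. They are smooth, irreducible and locally closed, of codimension $-\sum_{j<l}\langle\beta^j,\beta^l\rangle$. They can be ordered so that all initial unions are open. A dimension vector admits a semistable representation exactly when it has no type of codimension zero with $s\ge2$. This lists the types recursively.

Real $\theta$ is allowed in (H1), since an integral vector gives the same finitely many comparisons of slopes.

**(H2)** [HW, Theorems 1.1–1.2; Le] If $\theta\cdot\alpha=0$, the negative gradient flow of $|\mu_{\mathbb C}-\theta|^2$ gives an equivariant deformation retraction of the semistable set onto $\mu_{\mathbb C}^{-1}(\theta)$.

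**Proof of Theorem C(2).** Taking traces gives $\theta\cdot\alpha=0$. The flow commutes with conjugation, so the real semistable set $\Omega\subset V$ retracts onto $Y_\theta$. It is nonempty and Zariski open, hence dense.

The group $\Gamma$ of diagonal sign matrices meets every component of $K$ and of $G=\prod GL(\alpha_i,\mathbb R)$. By part (1), $\Omega/\Gamma$ is connected. Subtracting a constant from $\theta$, we get the same statement for the real semistable set $\Omega(\beta)$ of any dimension vector $\beta$.

The real locus $S_\tau$ of a stratum is a submanifold of the same codimension. By uniqueness, the filtration of a real representation is real. So $S_\tau$ is the $G$-orbit of a set of block triangular representations homeomorphic to $\prod_j\Omega(\beta^j)\times\mathbb R^e$, for some $e$. Therefore $S_\tau$ is nonempty and $S_\tau/\Gamma$ is connected.

If $\tau$ has codimension one, the closure of $S^{\mathbb C}_\tau$ has an irreducible equation $f_\tau$, which we may take real. It has no zero on $\Omega$ and vanishes simply along $S_\tau$. Its other zeros have codimension at least two. Hence $\overline{S_\tau}=\partial\{f_\tau<0\}$.

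By Lemma 3.1, the signs of the $f_\tau$ form a system of affine coordinates on $\pi_0\Omega=\pi_0Y_\theta$. ∎

The hypersurface $f_\tau=0$ is invariant, so $f_\tau(gv)=\prod_i\det(g_i)^{w_{\tau i}}f_\tau(v)$ for some integers $w_{\tau i}$.

**Corollary 4.1.** *For $J\subset Q_0$, the space $Y_\theta/\prod_{i\in J}O(\alpha_i)$ has $2^{m-\rho}$ components, where $\rho$ is the rank modulo $2$ of $(w_{\tau i})_{\tau,\,i\in J}$. If $\beta=\beta^1$ is the first term of $\tau$, the weights are given by*
$$\sum_iw_{\tau i}\sum_{p=1}^{\alpha_i}x_{ip}=\sum_{\substack{I_i\subset[\alpha_i]\\|I_i|=\beta_i}}\frac{\prod_a\prod_{p\in I_{t(a)},\,q\notin I_{h(a)}}(x_{h(a)q}-x_{t(a)p})}{\prod_i\prod_{p\in I_i,\,q\notin I_i}(x_{iq}-x_{ip})}.$$

*Proof.* The count follows from the action of $K$ on the signs.

Let $Z_\beta\subset V_{\mathbb C}\times\prod\operatorname{Gr}(\beta_i,\alpha_i)$ parametrise representations with a subrepresentation $(W_i)$ of dimension $\beta$. It is irreducible of dimension $\dim V+\langle\beta,\alpha-\beta\rangle$. It is the zero set of a transverse section of $\bigoplus_a\operatorname{Hom}(W_{t(a)},\mathbb C^{\alpha_{h(a)}}/W_{h(a)})$.

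Its image in $V_{\mathbb C}$ is closed and irreducible, contains $S_\tau^{\mathbb C}$, and has no semistable point. So the image is $\{f_\tau=0\}$. Over $S^{\mathbb C}_\tau$ the subrepresentation is unique, so the projection is birational onto its image. The left side of the formula is the equivariant class of this hypersurface. The right side is the push-forward of $[Z_\beta]$, computed by Atiyah–Bott localisation. ∎

To treat an arbitrary value $\xi$ we attach legs, as in [CG]. We may assume $\xi_i=\operatorname{diag}(x_1\le\dots\le x_{\alpha_i})$. Let $k_1<\dots<k_s$ be the indices $k$ with $c_k:=x_{k+1}-x_k>0$, and put $k_{s+1}=\alpha_i$. Attach to $i$ a chain of arrows
$$B_j:\mathbb R^{k_{j+1}}\to\mathbb R^{k_j}\qquad(1\le j\le s).$$
Put $\theta_i=x_{\alpha_i}$, and $\theta=-c_{k_j}$ at the new vertex of dimension $k_j$. Do this at every vertex, and write $\widehat Y$ and $\widehat K$ for the resulting fibre and group.

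**Lemma 4.2.** *There is an embedding $\mu^{-1}(\xi)\subset\widehat Y$ inducing a bijection on components. The quotient of $\widehat Y$ by the orthogonal groups of the new vertices is $\mu^{-1}(K\xi)$.*

*Proof.* The equations on a leg are $B_jB_j^T=c_{k_j}I+B_{j-1}^TB_{j-1}$, with $B_0=0$. By induction and the singular value decomposition, their solutions form a single orbit. It contains the standard solution
$$B_j=\Big(\operatorname{diag}\big(\sqrt{x_{k_{j+1}}-x_p}\,\big)_{p\le k_j}\ \Big|\ 0\Big).$$
For this solution the equation at $i$ is $\mu_i(v)=\xi_i$.

The stabiliser of the standard solutions is $K_\xi$, acting on the legs through its upper left corners. Hence $\widehat Y=\widehat K\times_{K_\xi}\mu^{-1}(\xi)$. The determinants of the corners give an isomorphism $\pi_0K_\xi\to\pi_0\widehat K$. Both claims follow. ∎

The real operator-valued frame spaces of [NS3, Question 1.8] are exactly the spaces $\mu^{-1}(K\xi)$ for the quiver with arrows $F_i:\mathbb R^{k_i}\to\mathbb R^d$. Thus (H1), Corollary 4.1 and Lemma 4.2 compute their number of components.

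## 5. Frames: proof of Theorem A

View the columns $f_i$ as arrows $\mathbb R\to\mathbb R^d$ from $n$ sources. Then $\mathcal F(\lambda,r)$ is the fibre with values $r_i$ at the sources and $-\operatorname{diag}(\lambda)$ at the centre.

Attach the leg of Lemma 4.2, and put $c_k=\lambda_k-\lambda_{k+1}$. Apart from the sources, there is one vertex of dimension $k$ for each $k\le d$ with $c_k>0$, and there $\theta=-c_k$. Let $C_k$ be the composite map from the centre to that vertex, so $C_d=I$.

Since these values of $\theta$ are negative, it suffices to test semistability on subrepresentations generated by sets of sources. Write $F_J$ for the submatrix with columns in $J$. A representation is then semistable exactly when
$$r(J)\le\sum_kc_k\operatorname{rank}(C_kF_J)\qquad\text{for all }J\subset[n].\tag{2}$$

For $|I|=k$ with $c_k>0$, put $P_I=\det(C_kF_I)$. These polynomials are pairwise non-proportional. They are also irreducible. Indeed, outside a set of codimension at least two, all $B_j$ are surjective. Surjective chains form one orbit of the complex group, and over this orbit $P_I=0$ is a bundle whose fibre is a reduced irreducible determinantal hypersurface.

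If no $P_I$ vanishes, the right side of (2) is
$$\sum_kc_k\min(k,|J|)=\lambda_1+\dots+\lambda_{|J|},$$
so (2) follows from (1). Hence each codimension-one stratum has some $P_I$ as its equation.

Consider a general point of $P_I=0$, where $|I|=k$. There $C_kF_I$ has rank $k-1$, and no other $P_{I'}$ vanishes. Inequality (2) for $J=I$ reads
$$r(I)\le\lambda_1+\dots+\lambda_k-c_k,$$
and it fails exactly when $I$ is long. If $k=n$, then $I$ is long. If $k<n$, every $J\ne I$ contains or is contained in a $k$-set other than $I$. All other ranks in (2) are then maximal, so all other inequalities hold.

By (1), there are no long sets of size $k$ when $c_k=0$. The equations of the codimension-one strata are therefore exactly the $P_I$ with $I$ long. On the standard leg, $P_I$ is a positive multiple of $p_I(F)$. Theorem C(2) and Lemma 4.2 complete the proof. ∎

## 6. Fusion frames: proof of Theorem D

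Take the quiver with arrows $F_i:\mathbb R^{k_i}\to\mathbb R^d$. Put $\kappa=\sum k_i$, and let $\theta=d$ at the sources and $\theta=-\kappa$ at the centre. Up to scaling, $Y=Y_\theta$ is the space of tight fusion frames with an orthonormal basis in each subspace. So $\mathcal T=Y/\prod O(k_i)$.

**Part (1).** By Theorem C(1), $\mathcal T/O(d)$ is connected, so $\mathcal T$ has at most two components.

Suppose it has two. By Corollary 4.1, some nonempty product of distinct $f_\tau$ has even weight $w_i$ at every source. Since $Y/K$ is connected, its weight $w_0$ at the centre is odd. Scalars act trivially on $V$, so $w_0d+\sum w_ik_i=0$. Hence $d/\gcd(d,k_1,\dots,k_N)$ is even.

**Part (2).** We show that $m=0$, so that $Y$ itself is connected. The estimate uses Kac's identity for the fundamental region [Ka]; compare the ample stability criterion in [RS].

Suppose a type of codimension one has first term $\beta=(b;l_1,\dots,l_N)$, and put $\gamma=\alpha-\beta$. The dimension of $Z_\beta$ gives $\langle\beta,\gamma\rangle\ge-1$. Also
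$$\theta\cdot\beta=\sum_i(dl_i-bk_i)=\langle\gamma,\beta\rangle-\langle\beta,\gamma\rangle\ge1.$$
So the integer $E=-\langle\beta,\gamma\rangle-\langle\gamma,\beta\rangle$ satisfies $E\le2-\theta\cdot\beta\le1$. Expanding gives
$$E=(\kappa-2d)\frac{b(d-b)}d+\sum_i(d-2k_i)\frac{l_i(k_i-l_i)}{k_i}+\sum_i\frac{(dl_i-bk_i)^2}{dk_i}.\tag{3}$$
All terms are nonnegative, and the last sum is positive. Hence $E=1$ and $d\sum l_i-b\kappa=1$.

Since $d\ge2$, reduction modulo $d$ gives $0<b<d$ and $\kappa\neq2d$. The first term of (3) is less than $1$, while $b(d-b)/d\ge1/2$. So $\kappa=2d+1$, and then $b=d-1$.

Now $dl_i-bk_i\equiv k_i\pmod d$ and $k_i\le d/2$, so $|dl_i-bk_i|\ge k_i$. The last sum in (3) is then at least $\kappa/d>2$, a contradiction.

**Part (3).** Write $Y(d,k)$ for $Y$. Nonemptiness gives $k\le d\le Nk$. When $k<d<Nk$ we use the two moves of [CF+].

- *Spatial complement*, $(d,k)\mapsto(d,d-k)$: complete each normalised $F_i$ to a matrix in $SO(d)$ and keep the new columns.
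- *Naimark complement*, $(d,k)\mapsto(Nk-d,k)$: complete the normalised rows of $(F_1|\cdots|F_N)$ to a matrix in $SO(Nk)$ and keep the new rows.

In each case the space of completions is a bundle with connected fibres over both the old and the new $Y$. So the moves preserve $\pi_0Y$. They also preserve $q$, $g$, the set of $K$-orbits, and the stabiliser $H$ attached to each orbit.

If $2k>d$ or $Nk<2d$, a move lowers $d+k$. We therefore reach one of three cases.

1. $2k\le d\le Nk/2$. Then $q\le0$, and $Y$ is connected by the proof of part (2).
2. $d=k$. Then $q=g^2$, and $Y$ is one orbit with $H=O(g)$.
3. $d=Nk$. Then $q=Ng^2$, and $Y$ is one orbit with $H=O(g)^N$.

In the last two cases, let $R_0$ be the final ambient space, viewed as a representation of $H$. It has dimension $q/g$, and some element of $H$ acts on it with determinant $-1$.

Consider the representations $R=\mathbb R^d$ and $L=\bigoplus_i\mathbb R^k$ of $H$. In the representation ring, the two moves replace $(R,L)$ by $(R,NR-L)$ and $(L-R,L)$ respectively. At the end, both $R$ and $L$ are multiples of $R_0$, so the same holds at the start.

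Thus the original space is $\mathcal T=O(d)/H$, with $\mathbb R^d\cong R_0^{\oplus dg/q}$. It is disconnected exactly when $H\subset SO(d)$, that is, when $dg/q$ is even. ∎

For example, tight fusion frames of four 3-planes in $\mathbb R^8$ form two components.

## 7. Kostant's projection: proof of Theorem B

We use the following standard facts. In this section $\alpha$ and $\gamma$ denote restricted roots.

**(K1)** [DKV] For $H\in\mathfrak a$, the flow of $\exp(tH)$ on the real flag manifold $X$ is the gradient flow of the Morse–Bott function $\langle\cdot,H\rangle$. Each critical manifold is a real flag manifold of the centraliser $\mathfrak g_H$ through a point $\nu\in W\lambda$. The normal space at $\nu$ to its basin of attraction is
$$\bigoplus_{\gamma(\nu)<0<\gamma(H)}\mathfrak g_\gamma.\tag{4}$$
The Schubert varieties are mod 2 cycles and form a basis of $H_*(X;\mathbb F_2)$. Those of codimension one are the closures $D_\alpha$ of the cells $N^-s_\alpha\lambda$ with $\alpha\in\Delta_1$, where $N^-$ is generated by the negative root spaces. The complement of $D_\alpha$ is the basin of the maximum set of $\langle\cdot,H_\alpha\rangle$.

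**(K2)** By [Du], $X$ is the real locus of a complex flag manifold, and $\pi$ is the restriction of the momentum map of the torus $\exp(i\operatorname{ad}\mathfrak a)$. Restrict to $X$ Kirwan's stratification for $|\pi-y|^2$ [Ki, §§4–6; Le]. The strata are semialgebraic submanifolds and can be ordered so that initial unions are open. The dense stratum $\Omega$ retracts onto $\pi^{-1}(y)$ by a flow tangent to the $\exp\mathfrak a$-orbits. Each other stratum $S$ belongs to some $H\neq0$ and a critical manifold $C$ of $\langle\cdot,H\rangle$. It is open and dense in the basin of $C$, and it retracts onto $C\cap\pi^{-1}(y-H)$.

Let $\epsilon_\alpha$ be the element of this torus acting on each $\mathfrak g_\gamma$ by $(-1)^{\gamma(H_\alpha)}$. The $\epsilon_\alpha$ generate an elementary abelian 2-group $\Gamma$, which preserves $X$, the strata and the retractions.

For $\alpha\in\Delta_1$ and $H=wH_\alpha$, put $D(H)=wD_\alpha$. This is a $\Gamma$-invariant cycle homologous to $D_\alpha$. The points of $W\lambda$ outside it form the set $wW_\alpha\lambda$, where the stabiliser $W_\alpha$ of $H_\alpha$ contains that of $\lambda$. An inclusion between cosets of maximal standard parabolic subgroups is an equality. So different $H$ give cycles neither of which contains the other.

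**Step 1: the strata of codimension one.** Let $S$ be such a stratum. After applying $W$ to all the data, assume $H$ is dominant. Choose $\nu\in C\cap W\lambda$ dominant for $\mathfrak g_H$. By (4), exactly one positive root is negative on $\nu$, and it has multiplicity one. It must be a simple root $\alpha$. Hence
$$\nu=s_\alpha\lambda,\qquad\alpha\in\Delta_1,\qquad\alpha(H)>0,\qquad\overline S=D_\alpha.$$

Since $C$ meets $\pi^{-1}(y-H)$, we have $\langle y-s_\alpha\lambda,H\rangle=|H|^2>0$. For each simple root $\gamma\ne\alpha$,
$$\langle y-s_\alpha\lambda,H_\gamma\rangle=\langle y-\lambda,H_\gamma\rangle\le0.$$
As $H$ is a nonnegative combination of the $H_\gamma$, it follows that $\langle y,H_\alpha\rangle>\langle s_\alpha\lambda,H_\alpha\rangle$. Undoing the action of $W$, we see that $\overline S$ is one of the cycles counted by $n_\alpha$.

**Step 2: connectedness modulo $\Gamma$.** Keep the notation of Step 1. Since $\alpha(H)>0$, the element $\epsilon_\alpha$ acts trivially on $\mathfrak g_H$ and so fixes $C$ pointwise. It acts by $-1$ on the normal line $\mathfrak g_\alpha$ at $\nu$, hence on the normal line along all of $C$. Every component of $S$ meets $C$. So every component has a point at which $\epsilon_\alpha$ exchanges its two sides.

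A $\Gamma$-invariant locally constant function on $\Omega$ therefore extends across the strata, one at a time. In codimension at least two the extension is automatic. In codimension one, the condition that the two one-sided values agree is open and closed along the stratum, and it holds somewhere on each component. The extension to $X$ is constant, so $\Omega/\Gamma$ is connected.

Apply this conclusion to the semisimple part of $\mathfrak g_H$, whose sign group is induced by $\Gamma$. It shows that $C\cap\pi^{-1}(y-H)$, and hence $S$, is connected modulo $\Gamma$. Thus Lemma 3.1 applies.

**Step 3: counting.** Suppose $H\in WH_\alpha$ is counted by $n_\alpha$. On $D(H)$ we have
$$\langle\cdot,H\rangle\le\langle s_\alpha\lambda,H_\alpha\rangle<\langle y,H\rangle.$$
Since $D(H)$ is closed and $\exp\mathfrak a$-invariant, it misses $\Omega$. By the proof of Lemma 3.1, it is a sum of closures of codimension-one strata. By Step 1 and the absence of inclusions among these cycles, it is exactly one such closure.

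So the closures of the codimension-one strata consist of $n_\alpha$ cycles of class $[D_\alpha]$, for each $\alpha\in\Delta_1$. These classes are independent. A sum is therefore null-homologous exactly when it uses an even number of cycles for each $\alpha$. There are $\prod_\alpha2^{\max(n_\alpha-1,0)}$ such sums, and by Lemma 3.1 this is the number of components of $\pi^{-1}(y)$. ∎

## References

[At] M. Atiyah, *Convexity and commuting Hamiltonians*, Bull. London Math. Soc. 14 (1982).

[BH] T. Baird, N. Heydari, *Cohomology of quotients in real symplectic geometry*, Algebr. Geom. Topol. 22 (2022).

[Be] Y. Benoist, *Actions symplectiques de groupes compacts*, Geom. Dedicata 89 (2002).

[BK] C. Bjorndahl, Y. Karshon, *Revisiting Tietze–Nakajima: local and global convexity for maps*, Canad. J. Math. 62 (2010).

[CMS] J. Cahill, D. Mixon, N. Strawn, *Connectivity and irreducibility of algebraic varieties of finite unit norm tight frames*, SIAM J. Appl. Algebra Geom. 1 (2017).

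[CNS] A. Caine, T. Needham, C. Shonkwiler, *Optimization and the topology of spaces of Parseval frames*, arXiv:2505.14860.

[CF+] P. Casazza, M. Fickus, D. Mixon, Y. Wang, Z. Zhou, *Constructing tight fusion frames*, Appl. Comput. Harmon. Anal. 30 (2011).

[CG] W. Crawley-Boevey, C. Geiss, *Horn's problem and semi-stability for quiver representations*, in Representations of Algebra, Beijing, 2002.

[Du] J. Duistermaat, *Convexity and tightness for restrictions of Hamiltonian functions to fixed point sets of an antisymplectic involution*, Trans. AMS 275 (1983).

[DKV] J. Duistermaat, J. Kolk, V. Varadarajan, *Functions, flows and oscillatory integrals on flag manifolds and conjugacy classes in real semisimple Lie groups*, Compositio Math. 49 (1983).

[GH] R. Goldin, T. Holm, *Real loci of symplectic reductions*, Trans. AMS 356 (2004).

[GS] V. Guillemin, S. Sternberg, *Symplectic Techniques in Physics*, Cambridge, 1984, §26.

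[HW] M. Harada, G. Wilkin, *Morse theory of the moment map for representations of quivers*, Geom. Dedicata 150 (2011).

[HNP] J. Hilgert, K.-H. Neeb, W. Plank, *Symplectic convexity theorems and coadjoint orbits*, Compositio Math. 94 (1994).

[Ho] V. Hoskins, *Stratifications associated to reductive group actions on affine spaces*, Q. J. Math. 65 (2014).

[Ka] V. Kac, *Infinite root systems, representations of graphs and invariant theory*, Invent. Math. 56 (1980).

[KM] M. Kapovich, J. Millson, *On the moduli space of polygons in the Euclidean plane*, J. Differential Geom. 42 (1995).

[Ki] F. Kirwan, *Cohomology of Quotients in Symplectic and Algebraic Geometry*, Princeton, 1984.

[Ko] B. Kostant, *On convexity, the Weyl group and the Iwasawa decomposition*, Ann. Sci. ENS 6 (1973).

[Le] E. Lerman, *Gradient flow of the norm squared of a moment map*, Enseign. Math. 51 (2005).

[M1] A.-L. Mare, *Connectivity and Kirwan surjectivity for isoparametric submanifolds*, arXiv:math/0505118.

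[M2] A.-L. Mare, *Connectivity properties of the Schur–Horn map for real Grassmannians*, arXiv:2309.11596.

[M3] A.-L. Mare, *Flag manifolds, spaces of frames, and connectedness properties*, arXiv:2609.17203.

[NS1] T. Needham, C. Shonkwiler, *Symplectic geometry and connectivity of spaces of frames*, arXiv:1804.05899.

[NS2] T. Needham, C. Shonkwiler, *Admissibility and frame homotopy for quaternionic frames*, arXiv:2108.02275.

[NS3] T. Needham, C. Shonkwiler, *Fusion frame homotopy and tightening fusion frames by gradient descent*, arXiv:2208.11045.

[OS] L. O'Shea, R. Sjamaar, *Moment maps and Riemannian symmetric pairs*, Math. Ann. 317 (2000).

[Re] M. Reineke, *The Harder–Narasimhan system in quantum groups and cohomology of quiver moduli*, Invent. Math. 152 (2003).

[RS] M. Reineke, S. Schröer, *Brauer groups for quiver moduli*, arXiv:1410.0466.

[Sc] F. Schaffhauser, *A real convexity theorem for quasi-hamiltonian actions*, arXiv preprint, May 2007.
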